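\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Image}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}

\title{The {\L}ojasiewicz--Simon gradient inequality on singular constraint sets}
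\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract:} We prove the {\L}ojasiewicz--Simon gradient inequality on zero sets of analytic maps between Banach spaces. The zero set may be singular and of infinite codimension, and the Hessians need neither be Fredholm nor have complemented image. For finitely many constraints and the dual norm of the gradient, our hypothesis is necessary and sufficient for the inequality to hold for all energies and constraints with given Taylor polynomials of order two.
\end{abstract}

\noindent\textbf{Keywords:} {\L}ojasiewicz--Simon gradient inequality, singular constraints, semi-Fredholm operators, Fritz John multipliers.

\noindent\textbf{MSC(2020):} 26D10 (primary), 46T05, 47A53, 32B20 (secondary).

\section{Introduction}

Near each of its zeros, an analytic function of finitely many variables is controlled by its gradient.

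\begin{thm}[{\L}ojasiewicz \cite{Loj}]\label{thm:loj}
Let $f$ be real analytic near $0\in\R^d$ with $f(0)=0$. There are $C>0$ and $\theta\in(0,\frac12]$ such that $|f(x)|^{1-\theta}\le C|\nabla f(x)|$ for all $x$ near $0$.
\end{thm}

All Banach spaces below are real, $\cC^\omega$ stands for analytic maps and $\cL$ for bounded linear operators. An operator is \emph{upper semi-Fredholm} if its kernel is finite-dimensional and its image is closed. For any subset $\cM$ of a Banach space, $\cT_u\cM$ is the set of velocities $\gamma'(0)$ of $\cC^1$-curves $\gamma\colon(-\varepsilon,\varepsilon)\to\cM$ with $\gamma(0)=u$.

Simon \cite{Simon} carried Theorem~\ref{thm:loj} over to function spaces and used it to prove convergence of gradient flows. Abstract versions are due to Chill \cite{Chill}, Haraux and Jendoubi \cite{HJ}, and Feehan and Maridakis \cite{FM}, among others. For a flow which preserves constraints, only the tangential part of the derivative may appear on the right hand side. Such an inequality was obtained by Rupp.

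\begin{thm}[{\cite[Theorem 1.4]{Rupp}}]\label{thm:rupp}
Let $U$ be open in a Banach space $V$, let $\cE\in\cC^\omega(U;\R)$ and $\cG\in\cC^\omega(U;\R^m)$, and let $\bar u$ be a critical point of $\cE$ on $\cM=\cG^{-1}(0)$. Assume that
\begin{enumerate}[(i)]
\item $V$ is densely embedded in a Banach space $Y$,
\item $\cE'$ is analytic with values in $Y^*$,
\item $\cE''(\bar u)\colon V\to Y^*$ is a Fredholm operator of index zero,
\item each $\cG_k'$ is analytic with values in $Y^*$,
\item each $\cG_k''(\bar u)\colon V\to Y^*$ is compact,
\item $\cG'(\bar u)$ is onto.
\end{enumerate}
Then there are $C,\sigma>0$ and $\theta\in(0,\frac12]$ such that all $u\in\cM$ with $\|u-\bar u\|_V\le\sigma$ satisfy
\begin{equation}\label{eq:refined}
|\cE(u)-\cE(\bar u)|^{1-\theta}\le C\sup\{\cE'(u)v\mid v\in\cT_u\cM,\ \|v\|_Y\le1\}.
\end{equation}
\end{thm}

Particular constraints of infinite codimension are treated in \cite{OS,DF}. The most general abstract result known to us is that of Dall'Acqua, Rupp, Sch\"atzle and Schlierf \cite[Theorem 1.1]{DRSS}. It applies on analytic Banach manifolds, when $\cE'$ is dominated by an analytic map whose derivative has finite-dimensional kernel and closed, \emph{complemented} image. In all these works the constraint set is a manifold and the image of the linearization is complemented. We remove both restrictions, and we determine which condition on the second derivatives has to take their place.

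Let $V,Z$ be Banach spaces, $U\subset V$ open, $\cE\in\cC^\omega(U;\R)$, $\cG\in\cC^\omega(U;Z)$ and $\bar u\in\cM:=\cG^{-1}(0)$. Gradients are measured in a Banach space $W\hookrightarrow V^*$, and multipliers are taken from a Banach space $\Lambda\hookrightarrow Z^*$. Our standing assumptions are the following.
\begin{enumerate}
\item[(A1)] $\cE'\in\cC^\omega(U;W)$, and $A(u)\lambda:=\lambda\circ\cG'(u)$ defines a map $A\in\cC^\omega(U;\cL(\Lambda,W))$.
\item[(A2)] $\cG'(\bar u)$ has closed image and $A(\bar u)$ is upper semi-Fredholm.
\end{enumerate}
For $Z=\Lambda=\R^m$ and $W=Y^*$, (A1) amounts to (ii) and (iv) above, and (A2) always holds. We put $T:=\ker\cG'(\bar u)$ and write $[w]$ for the class of $w\in W$ in the Banach space $W/\Image A(\bar u)$.

\begin{defn}\label{def:adm}
A \emph{multiplier} at $\bar u$, in the sense of Fritz John \cite{John}, is a nonzero pair $\mu=(\lambda_0,\lambda)\in\R\times\Lambda$ with $\lambda_0\cE'(\bar u)=A(\bar u)\lambda$. Its \emph{Hessian} is
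\[
\cH_\mu\colon T\to W/\Image A(\bar u),\qquad \cH_\mu v:=\big[\lambda_0\cE''(\bar u)v-(A'(\bar u)v)\lambda\big].
\]
The multiplier is \emph{admissible} if at least one of the following holds.
\begin{enumerate}[(a)]
\item $\cH_\mu$ is upper semi-Fredholm.
\item There is $c>0$ such that all unit vectors $v\in T$ satisfy
\[
\dist\big(\cG''(\bar u)(v,v),\Image\cG'(\bar u)\big)+\dist\big(\cH_\mu v,\R[\cE'(\bar u)]\big)\ge c.
\]
\end{enumerate}
\end{defn}

We can now state the main result.

\begin{thm}\label{thm:main}
Assume (A1), (A2), and that every multiplier at $\bar u$ is admissible. Then there are $C,\sigma>0$ and $\theta\in(0,\frac12]$ such that all $u\in\cM$ with $\|u-\bar u\|_V\le\sigma$ and all $\lambda\in\Lambda$ satisfy
\begin{equation}\label{eq:main}
|\cE(u)-\cE(\bar u)|^{1-\theta}\le C\|\cE'(u)-A(u)\lambda\|_W.
\end{equation}
If $Z=\Lambda=\R^m$ and $W=Y^*$ with $V\hookrightarrow Y$ densely, then \eqref{eq:refined} holds as well, whether or not $u$ and $\bar u$ are regular points of $\cM$.
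\end{thm}

\begin{rem}
\begin{enumerate}[(i)]
\item If $\cG'(\bar u)$ is onto, there is at most one multiplier up to scaling, it has $\lambda_0\neq0$, and (b) implies (a). The hypothesis is then just that one operator, the Hessian of the Lagrangian on the tangent space, is upper semi-Fredholm. This follows from (iii) and (v) in Theorem~\ref{thm:rupp}, which is therefore a special case.
\item Alternative (b) matters only at singular points. It is a second order condition which prevents $\mu$ from being a limit of multipliers at other points of $\cM$.
\item Assumption (vi) cannot simply be deleted from Theorem~\ref{thm:rupp}, see Example~\ref{ex:vi}. It can be deleted if $\lambda$ in \eqref{eq:main} is confined to a bounded set, see Corollary~\ref{cor:bounded}.
\end{enumerate}
\end{rem}

Admissibility depends only on the Taylor polynomials of order two of $\cE$ and $\cG$ at $\bar u$. For the dual norm, no weaker condition on these polynomials suffices.

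\begin{thm}\label{thm:converse}
Let $W=V^*$ and $\Lambda=Z^*$, and let $\cG'(\bar u)$ have complemented kernel and image of finite codimension (this is automatic for $Z=\R^m$). Suppose that some multiplier at $\bar u$ is not admissible. Then there are analytic maps $\tilde\cE,\tilde\cG$ near $\bar u$ with the same Taylor polynomials of order two as $\cE,\cG$, points $u_n\to\bar u$ and $\lambda_n\in Z^*$ such that
\[
\tilde\cG(u_n)=0,\qquad \tilde\cE'(u_n)=\lambda_n\circ\tilde\cG'(u_n),\qquad \tilde\cE(u_n)\ne\tilde\cE(\bar u).
\]
In particular, \eqref{eq:refined} and \eqref{eq:main} fail for $\tilde\cE,\tilde\cG$. If $\cG'(\bar u)$ is onto, one may take $\tilde\cG=\cG$.
\end{thm}

In this setting (A1) and (A2) hold automatically, so Theorems~\ref{thm:main} and~\ref{thm:converse} characterize the second order data that force the inequality. The closest earlier results are the unconstrained Hilbert space counterexamples in \cite{HJ} and the examples in \cite[Section 6]{Rupp}. For stronger norms on $W$ the converse is false in general (Example~\ref{ex:twonorm}). For finitely many regular constraints it becomes true again once a distance inequality is added (Proposition~\ref{prop:twonorm}).

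The main tool is a finite-dimensional reduction that uses no projection onto the image of the linearization. It also removes the word ``complemented'' from \cite[Theorems 1.1 and 2.1]{DRSS}. We state this in a chart; the version on Banach manifolds follows as in \cite{DRSS}.

\begin{thm}\label{thm:free}
Let $E$ be a Banach space and let $\cE\in\cC^\omega(U;\R)$ and $F\in\cC^\omega(U;E)$ satisfy $\|\cE'(u)\|_{V^*}\le M\|F(u)\|_E$ on $U$. Suppose that $F(\bar u)=0$ and that $F'(\bar u)$ is upper semi-Fredholm. Then there are $C,\vartheta>0$ and $\theta\in(0,\frac12]$ such that for all $u$ near $\bar u$
\[
|\cE(u)-\cE(\bar u)|^{1-\theta}\le C\|F(u)\|_E,\qquad \dist_V\big(u,F^{-1}(0)\big)\le C\|F(u)\|_E^{\vartheta}.
\]
\end{thm}

Section~\ref{sec:prelim} collects the known results that we use. The reduction is constructed in Section~\ref{sec:graph}, and Theorems~\ref{thm:main} and~\ref{thm:free} are proved in Section~\ref{sec:proof}. Section~\ref{sec:hilbert} treats constrained gradient flows in Hilbert spaces. Theorem~\ref{thm:converse} and the counterexamples are in Section~\ref{sec:opt}, and Section~\ref{sec:appl} contains two applications.

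\section{Preliminaries}\label{sec:prelim}

\subsection{Analyticity}
A map between Banach spaces is \emph{analytic} if near each point $p_0$ it equals $\sum_n a_n(p-p_0,\dots,p-p_0)$ with continuous $n$-linear maps $a_n$ such that $\sum_n\|a_n\|r^n<\infty$ for some $r>0$. Compositions, derivatives and local inverses of analytic maps are analytic.

\subsection{Semi-Fredholm operators}
\begin{lem}\label{lem:usf}
For a bounded operator $S$ between Banach spaces, the following are equivalent.
\begin{enumerate}[(i)]
\item $S$ is upper semi-Fredholm.
\item $S$ is bounded below on a closed subspace of finite codimension.
\item Every bounded sequence $(x_n)$ for which $(Sx_n)$ converges has a convergent subsequence.
\item Every bounded sequence $(x_n)$ with $Sx_n\to0$ has a convergent subsequence.
\end{enumerate}
\end{lem}
\begin{proof}
The open mapping theorem gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) is clear. Under (iv), $\ker S$ has a compact unit ball and $S$ is bounded below on a closed complement of it.
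\end{proof}
Hence the property is unchanged if we add a compact operator, pass to or from a closed subspace of finite codimension in the domain, or divide the target by a finite-dimensional subspace.

\subsection{Finite-dimensional inequalities}
Besides Theorem~\ref{thm:loj}, we use {\L}ojasiewicz's distance inequality \cite[Section 6]{BM}: if $g$ is an $\R^N$-valued analytic map near $0\in\R^d$ with $g(0)=0$, then there are $C>0$ and $\vartheta\in(0,1]$ with
\begin{equation}\label{eq:distance}
\dist(x,g^{-1}(0))\le C|g(x)|^\vartheta\quad\text{for $x$ near $0$.}
\end{equation}
The next result requires no regularity up to the boundary. This will allow us to treat unbounded multipliers.

\begin{thm}[Kurdyka--Parusi\'nski \cite{KP}, see {\cite[Section 2]{Kurdyka}}]\label{thm:KP}
Let $\Omega\subset\R^d$ be open and bounded, and let $f\in\cC^1(\Omega)$ be bounded with subanalytic graph. There are $C,\varepsilon>0$ and $\theta\in(0,\frac12]$ such that $|f(x)|^{1-\theta}\le C|\nabla f(x)|$ for all $x\in\Omega$ with $|f(x)|<\varepsilon$.
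\end{thm}

\begin{lem}\label{lem:curves}
Let $g$ be as in \eqref{eq:distance} and let $e$ be an analytic function near $0$ with $e(0)=0$. There are $C>0$ and $\theta\in(0,\frac12]$ such that for every $x\in g^{-1}(0)$ near $0$ there is an analytic curve $\gamma$ in $g^{-1}(0)$ with $\gamma(0)=x$, $|\gamma'(0)|\le1$ and $|e(x)|^{1-\theta}\le C(e\circ\gamma)'(0)$.
\end{lem}
\begin{proof}
By the uniformization theorem \cite[Theorem 0.1]{BM}, $g^{-1}(0)$ is the image of an analytic manifold under a proper analytic map $\pi$. Cover the compact set $\pi^{-1}(0)$ by finitely many coordinate balls in which $\pi'$ is bounded and $e\circ\pi$ satisfies the inequality of Theorem~\ref{thm:loj}, with common constants. By properness, these balls cover $\pi^{-1}(x)$ for $x$ near $0$. Let $\gamma$ be the image of a line through a point of $\pi^{-1}(x)$ in the direction of $\nabla(e\circ\pi)$, traversed at a fixed small speed. If this gradient vanishes, then $e(x)=0$ and we take $\gamma$ constant.
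\end{proof}

\section{Reduction to a finite-dimensional graph}\label{sec:graph}

The Lyapunov--Schmidt method solves the projection of an equation onto the image of its linearization. When there is no such projection, we solve the equation modulo finitely many obstructions, which are found one monomial at a time. Dividing power series along a monomial order, with estimates in weighted norms, is a technique of Grauert \cite{Grauert} and Hironaka. The version needed here is proved in full.

\begin{thm}\label{thm:graph}
Let $X_1,E$ be Banach spaces and let $F=F(x,y)$ be an $E$-valued analytic map near the origin of $\R^d\times X_1$. Suppose that $F(0)=0$ and that $L:=\partial_yF(0)$ is bounded below. Then there are $N\in\N_0$ and analytic maps $\psi$, $g=(g_1,\dots,g_N)$ and $w_1,\dots,w_N$ near $0\in\R^d$, with values in $X_1$, $\R^N$ and $E$, such that $\psi(0)=0$, $g(0)=0$, the vectors $w_j(0)$ are linearly independent modulo $\Image L$, and
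\begin{equation}\label{eq:normal}
F(x,\psi(x))=\sum_{j=1}^Ng_j(x)w_j(x).
\end{equation}
Moreover, there is $C>0$ such that near the origin
\begin{equation}\label{eq:equiv}
C^{-1}\|F(x,y)\|\le\|y-\psi(x)\|+|g(x)|\le C\|F(x,y)\|.
\end{equation}
\end{thm}

\begin{proof}
We may assume $d\ge1$. Write $F(x,y)=Ly+R(x,y)$, so that $R(0)=0$ and the linear part of $R$ does not involve $y$. Fix $\nu\in[1,\infty)^d$ with rationally independent entries and call $\nu\cdot\alpha$ the \emph{weight} of $\alpha\in\N_0^d$. Different multi-indices have different weights, and only finitely many have weight below a given bound.

\emph{Step 1: Formal solution.} We look for nonzero multi-indices $\beta_j$, vectors $b_j\in E$ and formal series $\psi=\sum_{\alpha\neq0}\psi_\alpha x^\alpha$, $g_j=x^{\beta_j}+\hat g_j$ and $w_j=b_j+\hat w_j$, where
\[
\hat g_j=\sum_{\nu\cdot\alpha>\nu\cdot\beta_j}g_{j,\alpha}x^\alpha,\qquad \hat w_j=\sum_{\alpha\ne0}w_{j,\alpha}x^\alpha .
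\]
Equation \eqref{eq:normal} then reads
\begin{equation}\label{eq:formal}
-L\psi+\sum_j\big(x^{\beta_j}b_j+\hat g_jb_j+x^{\beta_j}\hat w_j\big)=R(x,\psi)-\sum_j\hat g_j\hat w_j .
\end{equation}
We run through the $\alpha\ne0$ in order of increasing weight. At \emph{stage $\alpha$} we choose $\psi_\alpha$ and, for the $\beta_1,\dots,\beta_k$ introduced at earlier stages, $g_{j,\alpha}$ and $w_{j,\alpha-\beta_j}$ (the latter if $\alpha-\beta_j\in\N_0^d$). We also decide whether $\alpha$ becomes $\beta_{k+1}$.

The coefficient $c_\alpha$ of $x^\alpha$ on the right of \eqref{eq:formal} depends only on earlier stages. For $R(x,\psi)$ this holds because the linear part of $R$ does not involve $y$. A product $g_{j,\alpha'}w_{j,\alpha''}$ with $\alpha'+\alpha''=\alpha$ has $\alpha''\ne0$ and $\nu\cdot\alpha'>\nu\cdot\beta_j$, so both $\alpha'$ and $\beta_j+\alpha''$ have smaller weight than $\alpha$. We distinguish three cases.
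\begin{enumerate}[(1)]
\item If $\alpha\in\beta_j+\N_0^d$ for some $j\le k$, take the least such $j$ and set $w_{j,\alpha-\beta_j}:=c_\alpha$.
\item Otherwise, if $c_\alpha\in\Image L+\spn\{b_1,\dots,b_k\}$, define $\psi_\alpha$ and $g_{j,\alpha}$ by $c_\alpha=-L\psi_\alpha+\sum_{j\le k}g_{j,\alpha}b_j$.
\item Otherwise, set $\beta_{k+1}:=\alpha$ and $b_{k+1}:=c_\alpha$.
\end{enumerate}
All other coefficients of the stage are set to zero. In each case the coefficients of $x^\alpha$ in \eqref{eq:formal} agree, and later stages do not change them.

No $\beta_k$ lies in $\beta_j+\N_0^d$ with $j<k$. By Dickson's lemma, every infinite sequence in $\N_0^d$ contains such a pair, so case (3) occurs only finitely many times, say $N$ times. The $b_j$ are linearly independent modulo the closed subspace $\Image L$. Therefore
\begin{equation}\label{eq:below}
\|y\|+|\xi|\le C\Big\|Ly+\sum_{j=1}^N\xi_jb_j\Big\|\quad\text{for all }(y,\xi)\in X_1\times\R^N.
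\end{equation}

\emph{Step 2: Convergence.} For a formal series $h$ and $0<t\le1$, put $\|h\|_t:=\sum_\alpha\|h_\alpha\|t^{\nu\cdot\alpha}$. These norms are submultiplicative with respect to continuous multilinear maps. Expanding $R$ into multilinear terms, we obtain
\begin{equation}\label{eq:Rlip}
\|R(x,h)-R(x,\tilde h)\|_t\le C\big(t+\|h\|_t+\|\tilde h\|_t\big)\|h-\tilde h\|_t
\end{equation}
for series without constant term, whenever the bracket is small enough. In this step, constants do not depend on $t$ or on the index $n$ introduced below.

Let $D:=\nu\cdot\beta_N$, or $D:=0$ if $N=0$. Choose $\delta\in(0,1]$ such that any two different weights, the smaller of which is at most $D$, differ by at least $\delta$. Let $\alpha_1,\alpha_2,\dots$ be the multi-indices of weight greater than $D$, in increasing order. Let $\psi^n,\hat g_j^n,\hat w_j^n$ be the polynomials formed by the coefficients chosen before stage $\alpha_{n+1}$, and put
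\[
\Phi^n:=R(x,\psi^n)-\sum_j\hat g_j^n\hat w_j^n,\qquad \tau_n:=\sum_{i=1}^n\|c_{\alpha_i}\|\,t^{\nu\cdot\alpha_i}.
\]
For the fixed polynomials with $n=0$ we have
\begin{equation}\label{eq:low}
\|\psi^0\|_t+\|\hat w_j^0\|_t\le Ct,\qquad \|\hat g_j^0\|_t\le Ct^{\nu\cdot\beta_j+\delta}.
\end{equation}
At the stages $\alpha_i$ only cases (1) and (2) occur, so \eqref{eq:below} gives
\begin{equation}\label{eq:tail}
\|\psi^n-\psi^0\|_t+\|\hat g_j^n-\hat g_j^0\|_t+t^{\nu\cdot\beta_j}\|\hat w_j^n-\hat w_j^0\|_t\le C\tau_n .
\end{equation}
By \eqref{eq:Rlip}--\eqref{eq:tail}, as long as $t+\tau_n$ is small,
\[
\|\Phi^n-\Phi^0\|_t\le C\big(t^\delta\tau_n+t^{-D}\tau_n^2\big).
\]
Also $\|\Phi^0\|_{t_0}<\infty$ for some $t_0>0$. Hence for $t\le t_0$ the terms of $\Phi^0$ of weight greater than $D$ have total norm at most $Ct^{D+\delta}$. Since $c_{\alpha_1},\dots,c_{\alpha_{n+1}}$ are the coefficients of $x^{\alpha_1},\dots,x^{\alpha_{n+1}}$ in $\Phi^n$, we conclude
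\[
\tau_{n+1}\le C\big(t^{D+\delta}+t^\delta\tau_n+t^{-D}\tau_n^2\big).
\]
If $\tau_n\le t^{D+\delta/2}$, the right hand side is at most $3Ct^{D+\delta}$. Fix $t$ so small that the smallness requirements above are met and $3Ct^{\delta/2}\le1$. As $\tau_0=0$, induction yields $\tau_n\le t^{D+\delta/2}$ for all $n$. By \eqref{eq:tail}, all the series converge absolutely for $|x_i|\le t^{\nu_i}$, and their sums satisfy \eqref{eq:normal}.

\emph{Step 3: The estimate.} By \eqref{eq:normal} and the continuity of $\partial_yF$ and $w_j$,
\[
F(x,y)=L(y-\psi(x))+\sum_jg_j(x)b_j+o\big(\|y-\psi(x)\|+|g(x)|\big)\quad\text{as }(x,y)\to0.
\]
Together with \eqref{eq:below}, this proves \eqref{eq:equiv}.
\end{proof}

We use the theorem in the following form, which follows from \eqref{eq:equiv} because $F$ is locally Lipschitz.

\begin{cor}\label{cor:graph}
Let $X=X_0\oplus X_1$ be a Banach space with $X_0\cong\R^d$ and $X_1$ closed. Let $F$ be analytic near $\bar p\in X$ with $F(\bar p)=0$, and let $F'(\bar p)$ be bounded below on $X_1$. Apply Theorem~\ref{thm:graph} to $F(\bar p+x+y)$ and put $\varphi(x):=\bar p+x+\psi(x)$. Then the zero set of $F$ near $\bar p$ is $\varphi(g^{-1}(0))$. For $p=\bar p+x+y$ near $\bar p$ and $\rho:=\|F(p)\|$, we have $p-\varphi(x)\in X_1$,
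\[
\|p-\varphi(x)\|+|g(x)|\le C\rho,\qquad\text{and}\qquad \|F\|\le C\rho\ \text{ on the segment }[p,\varphi(x)].
\]
\end{cor}

\section{Proof of the \texorpdfstring{{\L}ojasiewicz}{Lojasiewicz}--Simon gradient inequality}\label{sec:proof}

Throughout this section $\bar u=0$ and $\cE(0)=0$, and we only consider points with $|\cE(u)|\le1$. Our estimates then remain true when $\theta$ is decreased. Given Corollary~\ref{cor:graph}, the unconstrained case follows by Simon's comparison argument, as in \cite{Simon,Chill,DRSS}.

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Apply Corollary~\ref{cor:graph} with $X_0=\ker F'(0)$ and put $e:=\cE\circ\varphi$. Let $u=x+y$ and $\rho=\|F(u)\|$. On the segment $[u,\varphi(x)]$, which has length at most $C\rho$, we have $\|\cE'\|_{V^*}\le C\rho$. Hence $|\cE(u)-e(x)|\le C\rho^2$ and $|\nabla e(x)|\le C\rho$. Theorem~\ref{thm:loj} gives $|\cE(u)|^{1-\theta}\le C\rho+C\rho^{2(1-\theta)}\le C\rho$. Finally, \eqref{eq:distance} gives $\dist(u,F^{-1}(0))\le C\rho+C|g(x)|^\vartheta\le C\rho^\vartheta$.
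\end{proof}

For the constrained case we work with the Lagrangian as a function of the point and the multiplier, a familiar device in finite-dimensional optimization. The difficulty is that $\lambda$ in \eqref{eq:main} need not stay bounded, so we pass to homogeneous coordinates. Assume (A1) and (A2), and for $\mu=(\lambda_0,\lambda)\in\R\times\Lambda$ set
\[
B(u)\mu:=\lambda_0\cE'(u)-A(u)\lambda\in W.
\]
The operator $B(0)$ is upper semi-Fredholm, and the multipliers are the nonzero elements of its kernel.

\begin{prop}\label{prop:local}
Let $\bar\mu=(\bar\lambda_0,\bar\lambda)$ be an admissible multiplier. There are $C>0$ and $\theta\in(0,\frac12]$ such that the following holds for all $(u,\mu)$ near $(0,\bar\mu)$ with $u\in\cM$.
\begin{enumerate}[(i)]
\item $|\lambda_0|\,|\cE(u)|^{1-\theta}\le C\|B(u)\mu\|_W$.
\item If $B(u)\mu=0$, there is $v\in\cT_u\cM$ with $\|v\|_V\le1$ and $|\cE(u)|^{1-\theta}\le C\cE'(u)v$.
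\end{enumerate}
\end{prop}

\begin{proof}
Write $\rho:=\|B(u)\mu\|_W$. In Steps 1--3 we assume that $\bar\mu$ satisfies (a).

\emph{Step 1: Reduction.} Let $X:=V\times\R\times\Lambda$ and $\bar p:=(0,\bar\mu)$. For $p=(u,\mu)$ near $\bar p$, define
\[
F(p):=\big(B(u)\mu,\cG(u)\big)\in W\times Z.
\]
Then $F(\bar p)=0$. On $X':=V\times\{0\}\times\Lambda$ we have
\[
F'(\bar p)(v,0,\kappa)=\big(Sv-A(0)\kappa,\cG'(0)v\big),\qquad Sv:=\bar\lambda_0\cE''(0)v-(A'(0)v)\bar\lambda .
\]
This restriction is upper semi-Fredholm. Indeed, let $(v_n,0,\kappa_n)$ be bounded with images tending to zero. Since $\cG'(0)$ has closed image, there are $v_n'\in T$ with $v_n-v_n'\to0$. Then $\cH_{\bar\mu}v_n'\to0$, so by (a) a subsequence of $(v_n)$ converges. Along it $A(0)\kappa_n$ converges, and by (A2) a further subsequence of $(\kappa_n)$ converges.

Hence $X=X_0\oplus X_1$ with $\dim X_0<\infty$, where $X_1\subset X'$ is closed and $F'(\bar p)$ is bounded below on $X_1$. Let $\varphi$ and $g$ be given by Corollary~\ref{cor:graph}. Denote by $\chi(x)$ and $a(x)$ the components of $\varphi(x)$ in $V$ and $\R$.

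\emph{Step 2: Proof of (i).} The Lagrangian $\mathfrak L(p):=\lambda_0\cE(u)-\lambda(\cG(u))$ satisfies
\begin{equation}\label{eq:lagr}
\mathfrak L'(p)(v,\kappa_0,\kappa)=(B(u)\mu)v-\kappa(\cG(u))+\kappa_0\cE(u).
\end{equation}
The first two terms are bounded by $C\|F(p)\|\,(\|v\|+\|\kappa\|)$. Put $\ell:=\mathfrak L\circ\varphi$ and $e:=\cE\circ\chi$, and choose $r>0$ such that $\ell$ and $a$ are analytic near the closed ball $\{|x|\le r\}$. The function
\[
f:=\ell/a\quad\text{on}\quad\Omega:=\{x\mid |x|<r,\ |\ell(x)|<|a(x)|\}
\]
is smooth and bounded, and its graph is semianalytic. So Theorem~\ref{thm:KP} applies to $f$, even if $a(0)=0$.

Now let $p=(u,\mu)=\bar p+x+y$ be near $\bar p$ with $u\in\cM$. Then $\|F(p)\|=\rho$ and $\mathfrak L(p)=\lambda_0\cE(u)$. We may assume that $\lambda_0\ne0$ and $s:=\rho/|\lambda_0|\le1$, since otherwise (i) is trivial. Because $p-\varphi(x)\in X'$, we have $a(x)=\lambda_0$, and the last term of \eqref{eq:lagr} does not contribute along $[p,\varphi(x)]$. Integrating over this segment gives $|\ell(x)-\lambda_0\cE(u)|\le C\rho^2$. Thus $x\in\Omega$ and
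\begin{equation}\label{eq:fE}
|f(x)-\cE(u)|\le C\rho s\le C\min\{\rho,s^2\}.
\end{equation}
In particular, $|f(x)|$ is below the threshold $\varepsilon$ of Theorem~\ref{thm:KP} when $p$ is close to $\bar p$. Also $|e(x)-\cE(u)|\le C\rho$, whence $|e(x)-f(x)|\le C\rho$. Using \eqref{eq:lagr} at $\varphi(x)$, we find at the point $x$
\[
|\lambda_0|\,|\nabla f|=|\nabla\ell-f\nabla a|\le|\nabla\ell-e\nabla a|+|e-f|\,|\nabla a|\le C\rho .
\]
Hence $|f(x)|^{1-\theta}\le C|\nabla f(x)|\le Cs$. With \eqref{eq:fE} and $\theta\le\frac12$, we obtain $|\cE(u)|^{1-\theta}\le Cs$, which is (i).

\emph{Step 3: Proof of (ii).} If $\rho=0$, then $p=\varphi(x)$ with $g(x)=0$. Let $\gamma$ be the curve given by Lemma~\ref{lem:curves} for $g$, $e$ and $x$. Since $F\circ\varphi\circ\gamma=0$, the curve $\chi\circ\gamma$ lies in $\cM$. It passes through $u$ with bounded velocity, and a fixed multiple of this velocity is the required $v$.

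\emph{Step 4: The case (b).} Both claims are trivial for $u=0$, so let $u\in\cM$ with $r:=\|u\|_V>0$ small. We have $\cG'(0)u=-\frac12\cG''(0)(u,u)+O(r^3)$. Since $\cG'(0)$ has closed image, $u=rv+O(r^2)$ for a unit vector $v\in T$, and $\dist(\cG''(0)(v,v),\Image\cG'(0))=O(r)$. Moreover,
\begin{equation}\label{eq:expand}
[B(u)\mu]=\lambda_0[\cE'(0)]+r\cH_{\bar\mu}v+O\big(r^2+r\|\mu-\bar\mu\|\big).
\end{equation}
So (b) yields $\rho\ge cr/2$ near $(0,\bar\mu)$, and (ii) is void. If $[\cE'(0)]=0$, then $\cE'(0)$ vanishes on $T$ and $|\cE(u)|\le Cr^2\le C\rho^2$. If $[\cE'(0)]\ne0$, then \eqref{eq:expand} gives $|\lambda_0|\le C(\rho+r)\le C\rho$. In both cases (i) holds with $\theta=\frac12$.
\end{proof}

\begin{thm}\label{thm:cone}
Assume (A1) and (A2). Let $\Gamma\subset\R\times\Lambda$ be a closed cone such that all multipliers in $\Gamma$ are admissible. Then there are $C,\sigma>0$ and $\theta\in(0,\frac12]$ such that (i) and (ii) of Proposition~\ref{prop:local} hold for all $u\in\cM$ with $\|u\|_V\le\sigma$ and all $\mu\in\Gamma\setminus\{0\}$.
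\end{thm}
\begin{proof}
Otherwise, by homogeneity, there are $u_n\to0$ in $\cM$ and unit vectors $\mu_n\in\Gamma$ which violate (i) or (ii) with $C=n$ and $\theta=1/n$. In either case $B(u_n)\mu_n\to0$, hence $B(0)\mu_n\to0$. By Lemma~\ref{lem:usf}, a subsequence of $(\mu_n)$ converges to a multiplier in $\Gamma$. This contradicts Proposition~\ref{prop:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:cone} with $\Gamma=\R\times\Lambda$. Statement (i) for $\mu=(1,\lambda)$ is \eqref{eq:main}.

Now let $Z=\Lambda=\R^m$ and $W=Y^*$. If $\cG'(u)$ is not onto, then $B(u)(0,\lambda)=0$ for some $\lambda\neq0$, and \eqref{eq:refined} follows from (ii) and $V\hookrightarrow Y$. If $\cG'(u)$ is onto, then $\cT_u\cM=\ker\cG'(u)$ by the implicit function theorem. By the Hahn--Banach theorem, the restriction of $\cE'(u)$ to this kernel has an extension $w\in Y^*$ whose norm is the supremum in \eqref{eq:refined}. As $\cE'(u)-w$ vanishes on $\ker\cG'(u)$, it equals $A(u)\lambda$ for some $\lambda\in\R^m$. Thus \eqref{eq:refined} follows from \eqref{eq:main}.
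\end{proof}

\begin{cor}\label{cor:bounded}
Assume (i)--(v) of Theorem~\ref{thm:rupp} at a point $\bar u\in\cM$, but not (vi). For every $K>0$ there are $C,\sigma,\theta$ such that \eqref{eq:main} holds with $W=Y^*$ for all $u\in\cM$ with $\|u-\bar u\|_V\le\sigma$ and all $|\lambda|\le K$.
\end{cor}
\begin{proof}
By (iii) and (v), every multiplier with $\lambda_0\ne0$ satisfies (a). Apply Theorem~\ref{thm:cone} with $\Gamma=\{|\lambda|\le K|\lambda_0|\}$.
\end{proof}

\section{The Hilbert space framework}\label{sec:hilbert}

Let $V$ be densely embedded in a Hilbert space $H$, take $W=H\cong H^*\hookrightarrow V^*$, and write $\nabla\cE$ for $\cE'$. Minimizing over $\lambda$ turns \eqref{eq:main} into
\[
|\cE(u)-\cE(\bar u)|^{1-\theta}\le C\|P(u)\nabla\cE(u)\|_H,
\]
where $P(u)$ is the orthogonal projection onto $(\Image A(u))^\perp$. Simon's argument now gives convergence of constrained flows, also when the limit is a singular point of $\cM$.

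\begin{cor}
Assume (A1) with $W=H$. Let $u\in\cC^1([0,\infty);V)$ solve
\[
\partial_tu=-\nabla\cE(u)+A(u)\lambda(t),\qquad\cG(u(t))=0,
\]
for some function $\lambda\colon[0,\infty)\to\Lambda$, and let its orbit have compact closure in $U$. Let $\bar u$ be an accumulation point of $u(t)$ as $t\to\infty$ at which (A2) holds. Suppose that all multipliers at $\bar u$ are admissible, or that $\lambda$ is bounded and all multipliers with $\lambda_0\ne0$ are admissible. Then $u(t)\to\bar u$ in $V$.
\end{cor}
\begin{proof}
Since $\cG'(u)\partial_tu=0$, the function $h:=\cE(u)-\cE(\bar u)$ satisfies $h'=-\|\partial_tu\|_H^2$, and so it decreases to zero. If $h$ has a zero, then $u$ is eventually constant. Otherwise Theorem~\ref{thm:cone} gives $\|\partial_tu\|_H\le-\frac C\theta(h^\theta)'$ whenever $\|u-\bar u\|_V\le\sigma$. On the closure of the orbit the topologies of $V$ and $H$ agree, so this estimate holds whenever $\|u-\bar u\|_H\le\sigma'$, for some $\sigma'>0$. Choose $t_0$ with $\|u(t_0)-\bar u\|_H+\frac C\theta h(t_0)^\theta<\sigma'$. After $t_0$ the solution cannot leave this ball, and it has finite length in $H$. Hence it converges to $\bar u$ in $H$, and therefore in $V$.
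\end{proof}

\section{Optimality discussion}\label{sec:opt}

We first show that multipliers with $\lambda_0=0$ cannot be ignored.

\begin{example}\label{ex:vi}
On $V=Y=\ell^2$, let $\cE(u)=\frac12\|u\|^2$ and $\cG(u)=\sum_{k\ge1}2^{-k}(u_k^3-u_k^2/k)$. Assumptions (i)--(v) of Theorem~\ref{thm:rupp} hold at the minimizer $\bar u=0$, and $\cG''(u)$ is even compact for every $u$. At $u=e_k/k$ we have $\cG(u)=0$ and $\nabla\cE(u)=2^kk\,\nabla\cG(u)\neq0$. These regular critical points of $\cE|_\cM$ tend to $0$ and have positive energy, so \eqref{eq:refined} fails.
\end{example}

Theorem~\ref{thm:converse} produces such a sequence from any multiplier that is not admissible.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $\bar u=0$ and $\cE(0)=0$, and let $\mu=(\lambda_0,\lambda)$ be a multiplier that is not admissible.

\emph{Step 1: Normalization.} By the closed range theorem, $W/\Image A(0)=T^*$. As a bilinear form, $\cH_\mu$ is the restriction to $T$ of the Hessian of $\lambda_0\cE-\lambda\circ\cG$ at a critical point. An analytic change of coordinates in $V$ therefore transforms $\cH_\mu$ by its linear part, and the same is true of $\cG''(0)$ modulo $\Image\cG'(0)$. So both the hypothesis and the conclusion are invariant under such changes.

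Write $Z=Z_1\times\R^m$ with $Z_1=\Image\cG'(0)$. By the inverse function theorem, there are coordinates $(v,z)\in T\times Z_1$ in which $\cG(v,z)=(z,\cG_2(v,z))$ with $\cG_2'(0)=0$. Then $(\lambda_0,\lambda|_{\R^m})$ is a multiplier of the pair $(\cE,\cG_2)|_{z=0}$ on $T$. It has the same Hessian and is not admissible. It suffices to treat this pair: we extend the perturbations independently of $z$, and the equation for the $z$-derivatives is met by choosing the $Z_1^*$-component of $\lambda_n$. If $m=0$, this leaves $\cG$ unchanged.

We may thus assume $Z=\R^m$ with $m\ge0$, $\cG'(0)=0$ and $T=V$. Put $e:=\cE'(0)$. If $e\ne0$, then $\lambda_0=0$, and after another change of coordinates $\cE=e$ is linear. We now replace $\cE$ and $\cG$ by their Taylor polynomials of order two. Then
\[
\cE=e+Q_0,\qquad\cG=Q,
\]
with quadratic maps $Q_0$ and $Q$, where either $e=0$, or $Q_0=0$ and $\lambda_0=0$. With $\cH:=\cH_\mu\colon V\to V^*$, we have $\lambda_0Q_0(u)-\lambda\cdot Q(u)=\frac12(\cH u)u$.

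Since (b) fails, there are unit vectors $v_k$ and $c\in\R$ with
\[
Q(v_k)\to0,\qquad\cH v_k\to ce,
\]
where we take $c=0$ if $e=0$. Let $\mu(t):=(\lambda_0-ct,\lambda)\neq0$. Write $\cF:=(\cE,\cG)$ and $\langle\mu,(y_0,y)\rangle:=\lambda_0y_0-\lambda\cdot y$. In both cases
\begin{equation}\label{eq:mut}
\langle\mu(t),\cF'(u)\rangle=\cH u-cte .
\end{equation}

\emph{Step 2: Approximate critical points.} We find a polynomial map $\cF_0=(\cE_0,\cG_0)$ which agrees with $\cF$ to second order at $0$, and points
\[
p_k(t)=tv+\eta(t)z_k,\qquad 0<t\le1,
\]
with the following properties. We have $\|v\|,\|z_k\|\le1$ and $0<\eta(t)\le t$, the sequence $(z_k)$ has no convergent subsequence, and for each fixed $t$
\begin{equation}\label{eq:approx}
\cG_0(p_k(t))\to0,\qquad\langle\mu(t),\cF_0'(p_k(t))\rangle\to0\qquad\text{as }k\to\infty.
\end{equation}
If $(v_k)$ has no convergent subsequence, take $\cF_0=\cF$, $v=0$, $z_k=v_k$ and $\eta(t)=t$.

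Otherwise, let $v$ be a limit point of $(v_k)$, so that $Q(v)=0$ and $\cH v=ce$. Choose $\zeta\in V^*$ with $\zeta(v)=1$. Since (a) fails, $\cH$ is not upper semi-Fredholm on the closed subspace $\{z\mid\zeta(z)=0,\ Q'(v)z=0\}$, which has finite codimension. By Lemma~\ref{lem:usf}, its unit ball contains a sequence $(z_k)$ without convergent subsequences such that $\cH z_k\to0$. We may assume that $(Q_0(z_k),Q(z_k))\to q=(q_0,q_1)\in\R\times\R^m$. Then $\langle\mu,q\rangle=\lim\frac12(\cH z_k)z_k=0$ and $cq_0=0$, so $\langle\mu(t),q\rangle=0$ for all $t$. Set $\cF_0:=\cF-\zeta^4q$ and $\eta(t):=t^2$. Then \eqref{eq:mut} also holds for $\cF_0$, and the two expressions in \eqref{eq:approx} equal $t^4(Q(z_k)-q_1)$ and $t^2\cH z_k$. Both tend to zero.

\emph{Step 3: Exact critical points.} Passing to a subsequence, we have $\|z_k-z_l\|\ge3\delta$ for $k\ne l$ and some $\delta>0$. Let $z^{**}\in V^{**}$ be the weak$^*$ limit of $(z_k)$ along a free ultrafilter $\mathcal U$. If $E\subset V^{**}$ is finite-dimensional, then $\dist(z_k,E)>\delta$ for all but finitely many $k$, because bounded subsets of $E$ are precompact. Since $E$ is weak$^*$ closed, for each such $k$ there is $\phi\in V^*$ annihilating $E$ with $\phi(z_k)=1$ and $\|\phi\|\le1/\delta$.

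We construct inductively points $u_n$, functionals $\phi_n\in V^*$, pairs $\mu_n\in\R^{1+m}$ with nonzero first component, and maps $\cF_n=(\cE_n,\cG_n)=\cF_{n-1}+P_n$, where
\[
P_n(u)=\phi_n(u)^3\big(y_n+S_n(u-u_n)\big),\qquad y_n\in\R^{1+m},\quad S_n\in\cL(V,\R^{1+m}).
\]
We require that $\|u_n\|\le2/n$, that $\phi_n$ annihilates $E_n:=\spn\{z^{**},v,u_1,\dots,u_{n-1}\}$, that the cubic and quartic parts of $P_n$ have multilinear norm at most $2^{-n}$, and that
\begin{equation}\label{eq:exact}
\cE_n(u_n)\ne0,\qquad\cG_n(u_n)=0,\qquad\langle\mu_n,\cF_n'(u_n)\rangle=0 .
\end{equation}

Suppose this has been done for all smaller indices, and let $t=1/n$ and $\varepsilon>0$. For $j<n$ we have $\phi_j(p_k(t))\to0$ along $\mathcal U$. Hence \eqref{eq:approx} holds for $\cF_{n-1}$ along $\mathcal U$. Choose $k$ with $\dist(z_k,E_n)>\delta$ such that $u_n:=p_k(t)$ satisfies
\[
|\cG_{n-1}(u_n)|+\|\langle\mu(t),\cF_{n-1}'(u_n)\rangle\|<\varepsilon .
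\]
This remains true for some $\mu_n$ near $\mu(t)$ with nonzero first component and $|\mu_n|\ge|\mu(t)|/2$. Take $\phi_n$ annihilating $E_n$ with $\phi_n(u_n)=1$ and $\|\phi_n\|\le1/(\delta\eta(t))$. The value $P_n(u_n)=y_n$ and the derivative $P_n'(u_n)=S_n+3y_n\phi_n$ can be prescribed freely. So we can achieve \eqref{eq:exact} with $|y_n|+\|S_n\|\le C_n\varepsilon$, where $C_n$ does not depend on $\varepsilon$ or $k$. For small $\varepsilon$, the bound on $P_n$ follows.

The sum $(\tilde\cE,\tilde\cG):=\cF_0+\sum_nP_n$ is a continuous polynomial which agrees with $\cF$ to second order at $0$. For $j>n$, both $P_j$ and $P_j'$ vanish at $u_n$. Hence \eqref{eq:exact} holds for $(\tilde\cE,\tilde\cG)$ and every $n$, and dividing $\mu_n$ by its first component gives $\lambda_n$.
\end{proof}

The assumption $W=V^*$ in Theorem~\ref{thm:converse} is needed, even without constraints.

\begin{example}\label{ex:twonorm}
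Let $Y=\ell^2$ and let $V$ consist of the sequences with $\|u\|_V:=\|(4^ku_k)_k\|_{\ell^2}<\infty$. Put $|u|^2:=\sum_k4^ku_k^2$ and
\[
\cE(u):=\frac12|u|^2-\frac45\sum_{k\ge1}4^ku_ku_{k+1}.
\]
Then $\cE''(0)\colon V\to Y^*$ is not upper semi-Fredholm. Nevertheless, every $\tilde\cE$ with $\tilde\cE'$ analytic into $Y^*$ and with second order Taylor polynomial $\cE$ satisfies $|\tilde\cE(u)|^{1/2}\le C\|\tilde\cE'(u)\|_{Y^*}$ near $0$.
\end{example}
\begin{proof}
With $b_k=4^ku_k$ and $b_0=0$, we have $(\cE''(0)u)_k=b_k-\frac45b_{k-1}-\frac15b_{k+1}$. Taking for $b$ the normalized indicator of $\{n,\dots,2n\}$ and using Lemma~\ref{lem:usf}, we get the first claim.

On the other hand, $\cE''(0)(v,v)\ge\frac15|v|^2$. The form $\tilde\cE''(u)-\cE''(0)$ is symmetric and has norm $O(\|u\|_V)$ on $V\times Y$. Its matrix entries are therefore bounded by $C\|u\|_V4^{\min\{j,k\}}=C\|u\|_V2^{j+k-|j-k|}$. By Schur's test, it has norm $O(\|u\|_V)$ with respect to $|\cdot|$. Thus, near $0$, we have $|\tilde\cE(u)|\le C|u|^2$ and $\frac1{10}|u|^2\le\tilde\cE'(u)u\le\|\tilde\cE'(u)\|_{Y^*}|u|$.
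\end{proof}

For arbitrary $Y$, our condition is characterized by the gradient and distance inequalities together.

\begin{prop}\label{prop:twonorm}
Assume (i), (ii), (iv) and (vi) of Theorem~\ref{thm:rupp}, and let $\mu=(1,\bar\lambda)$ be a multiplier at $\bar u$. The following are equivalent.
\begin{enumerate}[(1)]
\item $\cH_\mu$ is upper semi-Fredholm.
\item Every $\tilde\cE$ which satisfies (ii) near $\bar u$ and has the same Taylor polynomial of order two as $\cE$ obeys, for $u\in\cM$ near $\bar u$, both \eqref{eq:refined} and
\[
\dist_V\big(u,\operatorname{Crit}(\tilde\cE|_\cM)\big)\le Cs(u)^\vartheta
\]
for some $C,\vartheta>0$. Here $s(u)$ is the supremum in \eqref{eq:refined}, formed with $\tilde\cE$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\bar u=0$ and $\cE(0)=0$, write $V=T\oplus V_1$, and let $\overline T$ be the closure of $T$ in $Y$. We use the following facts from \cite[Theorems 3.1, 4.1 and the proof of Lemma 4.2]{Rupp}. Near $0$, the set $\cM$ has an analytic chart $\varphi(v)=v+\psi(v)$ with $v\in T$, $\psi(v)\in V_1$ and $\psi'(0)=0$. For $\tilde f:=\tilde\cE\circ\varphi$, the derivative $\tilde f'$ is analytic with values in $\overline T^*$, and $\|\tilde f'(v)\|_{\overline T^*}$ is comparable to $s(\varphi(v))$.

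Since $\tilde f=(\tilde\cE-\bar\lambda\cdot\cG)\circ\varphi$, we have $\tilde f''(0)=\cH_\mu$ under the identification $Y^*/\Image A(0)=\overline T^*$. So (1) implies (2) by Theorem~\ref{thm:free} with $F=\tilde f'$.

Conversely, assume (2). The projection $\Pi:=\operatorname{Id}-(\cG'(0)|_{V_1})^{-1}\cG'(0)$ onto $T$ is bounded for the norm of $Y$. Hence every $\tilde f$ with $\tilde f'$ analytic into $\overline T^*$ and with second order Taylor polynomial $f_0(v):=\frac12(\cH_\mu v)v$ arises in the above way, namely from $\tilde\cE:=\cE+(\tilde f-\cE\circ\varphi)\circ\Pi$.

For $\tilde f=f_0$, the distance inequality reads $\dist(v,\ker\cH_\mu)\le C\|\cH_\mu v\|^\vartheta$ for small $v$. By scaling, $\cH_\mu$ has closed image. Suppose that its kernel is infinite-dimensional. By the Hahn--Banach theorem, we can choose inductively $v_n\in\ker\cH_\mu$ and $\phi_n\in Y^*$ with $\|v_n\|_V=1/n$ and $\phi_n(v_j)=\delta_{nj}$. For $\varepsilon_n>0$ decreasing fast enough, the polynomial $\tilde f:=f_0+\sum_n\varepsilon_n(3\phi_n^4-4\phi_n^3)$ is of the above kind. It satisfies $\tilde f'(v_n)=0$ and $\tilde f(v_n)=-\varepsilon_n$, which contradicts \eqref{eq:refined}.
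\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Isoperimetric problems of first order}
Let $\Omega\subset\R^n$ be a bounded domain with $\cC^{1,1}$-boundary, let $n<p<\infty$, and put $V:=W^{2,p}(\Omega)\cap W^{1,p}_0(\Omega)$ and $Y:=L^{p/(p-1)}(\Omega)$. Let $f_0,\dots,f_m$ be analytic functions of $(s,\xi)$ on an open set $O\subset\R\times\R^n$. On the open set $U$ of all $u\in V$ with $(u,\nabla u)(\overline\Omega)\subset O$, consider
\[
\cE(u):=\int_\Omega f_0(u,\nabla u)\,dx,\qquad\cG_k(u):=\int_\Omega f_k(u,\nabla u)\,dx-c_k,\quad k=1,\dots,m,
\]
with constants $c_k\in\R$. The constraints may depend on $\nabla u$, and their gradients may be linearly dependent.

\begin{thm}\label{thm:iso}
Let $\bar u\in\cM$. Suppose that for every multiplier $(\lambda_0,\lambda)$ at $\bar u$, the matrix $\partial_\xi^2\big(\lambda_0f_0-\sum_k\lambda_kf_k\big)(\bar u,\nabla\bar u)$ is definite on $\overline\Omega$. Then \eqref{eq:refined} holds, and so does \eqref{eq:main} with $W=L^p(\Omega)$.
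\end{thm}
\begin{proof}
For an analytic integrand $f$, the derivative of the integral is represented by
\[
-\sum_{i,j}\partial_{\xi_i}\partial_{\xi_j}f(u,\nabla u)\,\partial_i\partial_ju-\sum_i\partial_s\partial_{\xi_i}f(u,\nabla u)\,\partial_iu+\partial_sf(u,\nabla u).
\]
This is an analytic map $U\to L^p(\Omega)$, since $V\hookrightarrow\cC^1(\overline\Omega)$ and analytic functions act analytically on the Banach algebra $\cC(\overline\Omega)$. So (A1) holds. The derivative of this map at $\bar u$ is $-\sum_{i,j}\partial_{\xi_i}\partial_{\xi_j}f(\bar u,\nabla\bar u)\,\partial_i\partial_j$ plus an operator that is bounded from $\cC^1(\overline\Omega)$ to $L^p(\Omega)$, hence compact on $V$. For $f=\lambda_0f_0-\sum_k\lambda_kf_k$, the leading part is an isomorphism $V\to L^p(\Omega)$ by \cite[Theorem 9.15]{GT}. Thus every multiplier satisfies (a), and Theorem~\ref{thm:main} applies.
\end{proof}

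As an example, we exchange energy and constraint in \cite[Section 7.3]{Rupp} and consider the volume enclosed by a surface of revolution of prescribed area. Here $n=1$, $p=2$, $O=\{s>-1\}$, and
\[
f_0=\pi(1+s)^2,\qquad f_1=2\pi(1+s)\sqrt{1+\xi^2}.
\]
Since $\cE'(\bar u)=2\pi(1+\bar u)\ne0$, every multiplier has $\lambda\ne0$. By Theorem~\ref{thm:iso}, the volume satisfies \eqref{eq:refined} at every point of every level set of the area. This includes the catenoids, at which (iii), (v) and (vi) of Theorem~\ref{thm:rupp} all fail.

\subsection{A Hessian with uncomplemented image}
On $V=c_0\times\ell^1\times\R^d$, let $\cE$ be any analytic function with
\[
\cE(x,\xi,t)=\sum_k\xi_kx_k+O\big(\|(x,\xi,t)\|^3\big).
\]
Its Hessian $(x,\xi,t)\mapsto(\xi,x,0)$ at the origin has kernel $\R^d$ and closed image $\ell^1\times c_0\times\{0\}$. By Phillips' theorem \cite[Section 2.5]{AK}, this image is not complemented in $V^*=\ell^1\times\ell^\infty\times\R^d$. So the map $F=\cE'$ does not meet the hypotheses of \cite{DRSS}. Theorem~\ref{thm:free} applies to it and gives $|\cE(u)|^{1-\theta}\le C\|\cE'(u)\|_{V^*}$ near $0$.

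\end{document}
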